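# Hilbert schemes of points along Du Val surfaces: Linkage classes and local equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the singularities of small extra dimension of the Hilbert scheme of points on a threefold, at subschemes of any length that lie on a Du Val surface. The ideal of such a subscheme is licci, or it is linked to a complete ideal given by a dominant element of an ADE root lattice. The nonzero extra dimensions below 10 are exactly 6, 8 and 9, and each belongs to a single singularity type. This proves two conjectures of Hu for these subschemes, and for all subschemes of length at most 12. We also prove the parity conjecture for at most 11 points, which is sharp. In type A we give matrix equations for all the singularities, and we show that they are normal, Gorenstein and rational.

*MSC 2020:* 14C05, 13C40, 14J17. *Keywords:* Hilbert scheme, linkage, Du Val singularity, matrix factorization.

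## 1. Introduction

The first singularity of a Hilbert scheme of points on a smooth threefold $X$ occurs for four points. Katz [Kat94] identified it with the cone $\widehat G(2,6)$ over the Grassmannian $G(2,6)$. Hu [Hu25] computed the local structures for at most seven points, and found that they are governed by the *extra dimension*
$$\varepsilon(Z)=\dim T_{[Z]}\operatorname{Hilb}^n(X)-3n .$$
This led to the following conjecture [Hu25, Conjectures 4.25 and 4.31]. As in [JRS24], we understand its second part up to smooth equivalence.

**Conjecture 1.1.**

1. If $\varepsilon(Z)\neq0$, then $\varepsilon(Z)\ge 6$.
2. If $Z$ is smoothable and $\varepsilon(Z)=6$, then the singularity at $[Z]$ is smoothly equivalent to the vertex of $\widehat G(2,6)$.

**Remark 1.2.** Hu verified the conjecture for $n\le7$. Jelisiejew, Ramkumar and Sammartano [JRS24] proved (1) for monomial ideals, and proved (2) for tripod ideals and Borel-fixed ideals. The extra dimension is even at homogeneous ideals [RS23]. Giovenzana, Giovenzana, Graffeo and Lella [GGGL23] found an ideal of colength 12 with $\varepsilon=9$. This disproved the parity conjecture of Okounkov and Pandharipande, and they asked whether that conjecture holds for 11 points.

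In this paper we study a class of ideals of unbounded colength, with no homogeneity assumption. Let $S=\Bbbk[[x,y,z]]$, with maximal ideal $\mathfrak m$. We call an $\mathfrak m$-primary ideal *Du Val* if it contains the equation of a smooth or Du Val surface germ. For example, this holds as soon as one element has quadratic part of rank at least 2. Put
$$I_6=\mathfrak m^2,\qquad I_8=(x,z)^3+y\,\mathfrak m,\qquad I_9=(xy-z^3)+\big((y)+(x,z)^2\big)^2 .$$
These have colengths $4,7,12$. Their extra dimensions are $6,8,9$, by [Kat94], [Hu25] and [GGGL23].

**Theorem 1.3** (= Theorem 3.3). *Let $I$ be linked to a Du Val ideal.*

1. *Either $I$ is licci and $\varepsilon(I)=0$, or $\varepsilon(I)\in\{6,8,9\}$, or $\varepsilon(I)\geq10$.*
2. *If $\varepsilon(I)=e\in\{6,8,9\}$, then $I$ is linked to $I_e$, up to an automorphism of $S$. In particular, $I$ and $I_e$ have the same singularity type.*
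3. *For each $e$, these ideals have only finitely many singularity types of extra dimension $e$.*

Thus Conjecture 1.1 holds for every finite subscheme of a Du Val surface in $X$. The proof replaces $I$ by a complete ideal $I_D$, attached to a cycle $D$ on the minimal resolution of the surface. Riemann–Roch then computes $\varepsilon(I_D)$ in the root lattice, up to two small correction terms. If $D$ is small compared with the Coxeter number, then $I_D$ contains a simpler surface, and we start again.

For small $n$, the hypothesis on $I$ can be removed.

**Theorem 1.4** (= Theorems 4.3 and 4.4). *Conjecture 1.1 holds at every point of $\operatorname{Hilb}^n(X)$ for $n\le12$. For $n\le 11$, all extra dimensions are even.*

So 12 is the smallest length at which the parity conjecture fails.

In type A we determine all the local rings. For $r\ge2$ and $k\geq 1$, let
$$\mathcal X_{r,k}=\{(\Xi,P)\ :\ \Xi\in \operatorname{Mat}_{rk},\ P\in \Bbbk[z]\text{ monic of degree }r,\ P(\Xi)=0,\ \det(z-\Xi)=P^k\}$$
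with the scheme structure given by these equations.

**Theorem 1.5** (= Theorem 5.1 and Corollary 5.2). *If $xy-z^r\in I$, then the Hilbert scheme at $I$ is smoothly equivalent to some $\mathcal X_{r,k}$ at a nilpotent matrix. It is normal and Gorenstein there, and has rational singularities.*

We use these equations to answer [Hu25, Question 4.33] in the negative.

We do not prove Conjecture 1.1 for all ideals. Our tangent space computation uses the rationality of Du Val singularities in an essential way. The conjecture on tautological sheaves studied in [Hu25] is not addressed here.

**Remark 1.6.** Linkage was applied to Conjecture 1.1 in [JRS24]. Its relation to maximal Cohen–Macaulay modules is due to Herzog and Kühl [HK87]. Zheng [Zhe17] used deformations of such modules to prove that Hilbert schemes of points *on* Du Val surfaces are irreducible; see [CY26] for recent work on those schemes. Matrix schemes like $\mathcal X_{r,k}$ were studied by Pappas and Rapoport [PR03].

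The paper is organized as follows.

1. Section 2 reduces Du Val ideals to complete ideals.
2. Section 3 computes their tangent spaces and proves Theorem 1.3.
3. Section 4 treats at most 12 points.
4. Section 5 gives the local equations in type A.

**Notation and conventions 1.7.**

1. The field $\Bbbk$ is algebraically closed of characteristic zero. Ideals of $S$ denoted by $I$ are $\mathfrak m$-primary. We write $\ell$ for length.
2. $\operatorname{Def}(I)$ is the functor of flat deformations of $S/I$ as a quotient of $S$, and $\varepsilon(I)=\ell(\operatorname{Hom}_S(I,S/I))-3\ell(S/I)$.
3. Two germs are *smoothly equivalent*, or of the same *singularity type*, if their completed local rings become isomorphic after adjoining variables.
4. The formal germ of $\operatorname{Hilb}^n(X)$ at $[Z]$ is the product of the functors $\operatorname{Def}(I)$ over the local ideals $I$ of $Z$. Hence $\varepsilon(Z)$ is the sum of the $\varepsilon(I)$.
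5. *Linked* means joined by a chain of links by complete intersections. *Licci* means linked to a complete intersection.

## 2. Linkage classes and complete ideals

### 2.1. Linkage

The following lemma is known; see [Buc81] and [JRS24, Section 5].

**Lemma 2.1.** *Linked ideals have the same singularity type and the same extra dimension. In particular, a licci ideal is a smooth point with $\varepsilon=0$.*

*Proof.* Let $I'=C:I$, where $C\subset I$ is a complete intersection. The functor of nested deformations $C_B\subset I_B$ is smooth over $\operatorname{Def}(I)$, since the three generators of $C$ can be lifted freely. Its relative tangent space is $\operatorname{Hom}(C,I/C)$, of dimension $3\ell(S/C)-3\ell(S/I)$. The operation $I_B\mapsto C_B:I_B$ identifies this functor with the corresponding one for $I'$. Both assertions follow. ∎

An ideal containing a smooth equation is licci, because ideals of finite colength in a two-dimensional regular local ring are licci.

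### 2.2. Modules on Du Val singularities

Let $g$ be one of the following equations, let $\mu$ be its Milnor number, and put $R=S/(g)$.

| type | $g$ | weights of $x,y,z$ | $h$ |
|---|---|---|---|
| $A_{r-1}$ | $xy-z^r$ | $(i,r-i,1)$, $0<i<r$ | $r$ |
| $D_m$ | $z^2+xy^2+x^{m-1}$ | $(2,m-2,m-1)$ | $2m-2$ |
| $E_6$ | $z^2+y^3+x^4$ | $(3,4,6)$ | $12$ |
| $E_7$ | $z^2+y^3+x^3y$ | $(4,6,9)$ | $18$ |
| $E_8$ | $z^2+y^3+x^5$ | $(6,10,15)$ | $30$ |

The degree $h$ of $g$ is the Coxeter number. Let $\pi:Y\to\operatorname{Spec}R$ be the minimal resolution, with exceptional curves $E_1,\dots,E_\mu$, and let $U$ be the punctured spectrum of $R$. In type A, the order along $E_i$ is given by the weights $(i,r-i,1)$. In types D and E, the weights give the order along the curve $E_c$ at the branch node [Pin77].

We put $(D,D')=-D\cdot D'$. The cycles $D=\sum v_iE_i$ then form the root lattice. Let $\omega_i$ be the fundamental weights, so that $v_i=(D,\omega_i)$. Call $D$ *dominant* if $(D,E_i)\ge0$ for all $i$. We will use the following facts.

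**(F1)** [Lip69] A globally generated coherent sheaf on $Y$ has vanishing $H^1$. For dominant $D\ne0$, the sheaf $\mathcal O(-D)$ is globally generated, and $\mathfrak a_D=H^0(\mathcal O(-D))\subset R$ has colength $(D,D)/2$.

**(F2)** [AV85, Esn85] For a maximal Cohen–Macaulay (MCM) module $M$, put $\widetilde M=\pi^*M/\text{torsion}$. This gives a bijection between MCM modules and globally generated vector bundles $\mathcal M$ with $H^1(\mathcal M^\vee)=0$. Its inverse is $\pi_*$.

**(F3)** [AV85] The nonfree indecomposable MCM modules $M_1,\dots,M_\mu$ satisfy $c_1(\widetilde M_i)\cdot E_j=\delta_{ij}$. Thus $c_1(\widetilde M)$ determines $M$ up to free summands. Duality of modules induces an involution $D\mapsto D^*$ of the Dynkin diagram. In type $A_{r-1}$ it exchanges $E_i$ and $E_{r-i}$.

**(F4)** [HK87, Theorem 2.1] Consider two *Bourbaki sequences* $0\to R^t\to M\to\mathfrak a\to0$, with $M$ MCM and $\mathfrak a\subset R$ of codimension two. If their middle terms are isomorphic up to free summands, then the two ideals are linked.

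Let $I_D\subset S$ be the preimage of $\mathfrak a_D$. It is homogeneous for the weights in the table, because the corresponding torus acts on $Y$ and preserves each $E_i$.

**Proposition 2.2.** *Suppose $g\in I$. Then $I$ is licci, or there is a dominant $D\neq0$ such that $I\subset I_D$ and $I$ is linked to $I_D$.*

*Proof.* Put $\mathfrak a=I/(g)$. Generators of $\operatorname{Ext}^1_R(\mathfrak a,R)$ define an extension
$$0\to R^t\xrightarrow{\ s\ } M\to\mathfrak a\to0 \tag{2.1}$$
with $\operatorname{Ext}_R^{i}(M,R)=0$ for $i>0$. So $M$ is MCM.

This sequence trivializes $\det M$ on $U$, and the map $M\to R$ is $m\mapsto s_1\wedge\dots\wedge s_t\wedge m$. The trivialization identifies $\det\widetilde M$ with $\mathcal O(-D)$ for some cycle $D$. This cycle is dominant by (F2), and $\mathfrak a\subset H^0(\mathcal O(-D))$.

If $D=0$, then $M$ is free. Comparing (2.1) with a Koszul complex, (F4) shows that $\mathfrak a$ is licci.

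If $D\ne0$, generators of $H^1(\mathcal O(D))$ define an extension
$$0\to\mathcal O^{t'}\to\mathcal M\to\mathcal O(-D)\to0$$
with $H^1(\mathcal M^\vee)=0$. The bundle $\mathcal M$ is globally generated by (F1). Taking sections gives a Bourbaki sequence for $\mathfrak a_D$, by (F2). Now (F3) and (F4) show that $\mathfrak a$ is linked to $\mathfrak a_D$.

Finally, a link by $(a,b)$ in $R$ is a link by $(g,a,b)$ in $S$. ∎

### 2.3. Simplifying the surface

Call a dominant cycle $D=\sum v_iE_i$ *deep* if $\max_i v_i\ge h$ in type A, and if $v_c\ge h$ in types D and E.

**Lemma 2.3.** *If $D\ne0$ is dominant and not deep, then $I_D$ contains a smooth or Du Val equation of Milnor number less than $\mu$.*

*Proof.* In type $A_{r-1}$, put $v=\max v_i<r$. Then $z^v\in I_D$, and $g+z^v$ is the required equation.

In types D and E, the ideal $I_D$ contains a nonzero homogeneous $f$ of degree $v_c<h$. For general $t$, the equation $g+tf$ is smooth or Du Val. Its Milnor number is less than $\mu$ unless it has the same type as $g$. We check that the type changes.

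If $f\notin\mathfrak m^2$, then $g+tf$ is smooth. If $f$ has a nonzero quadratic part, that part does not involve $z^2$, so $g+tf$ is of type A. We may therefore assume $f\in\mathfrak m^3$.

In type $D_m$, we have $f=\alpha x^i+\beta x^ay+\gamma x^bz$, where $i$, $2a-1$ and $2b$ are less than $m-1$. Completing squares transforms $g+tf$ into
$$z^2+xy^2+x^{m-1}+t\alpha x^i-\tfrac14t^2(\beta^2x^{2a-1}+\gamma^2x^{2b}).$$
This has type $D_{m'}$ with $m'<m$.

In type E, the possible monomials of $f$ are $x^3,x^2y,xy^2$, together with $x^4,x^2z$ for $E_7$ and $E_8$, and $x^3y$ for $E_8$. If one of the first three occurs, then the cubic term in $x,y$ is not a cube, and we get type D. Otherwise $f$ is a multiple of $x^4$ or $x^2z$, giving $E_6$, or of $x^3y$, giving $E_7$. ∎

Applying Proposition 2.2 and Lemma 2.3 alternately, we obtain the following by induction on $\mu$.

**Theorem 2.4.** *Let $I$ be a Du Val ideal that is not licci. After an automorphism of $S$, it is contained in and linked to $I_D$, for a deep cycle $D$ of some ADE type.*

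## 3. Extra dimensions of complete ideals

### 3.1. The tangent space

**Proposition 3.1.** *For dominant $D\neq0$,*
$$\varepsilon(I_D)=(D,D^*)-\rho-\tau,\qquad\text{with } 0\le\rho,\tau\le\mu .$$
*In type $A_{r-1}$, moreover, $\rho+\tau\le r$.*

*Proof.* Write $I=I_D$, $\mathfrak a=\mathfrak a_D$, $A=R/\mathfrak a$ and $n=(D,D)/2$.

*Step 1: the length of $\operatorname{Ext}^1_R(\mathfrak a,\mathfrak a)$.* Choose a sequence $0\to K\to F\to\mathfrak a\to0$ with $F$ free. Then $K$ is MCM. On $Y$ we have
$$0\to\mathcal K\to F\otimes\mathcal O\to\mathcal O(-D)\to0,$$
with $\pi_*\mathcal K=K$ and $H^1(\mathcal K)=0$. The dual $\mathcal K^\vee$ is globally generated. By (F2), it is the bundle attached to $K^\vee$. Since $c_1(\mathcal K^\vee)=-D$, (F3) gives $c_1(\widetilde K)=-D^*$.

Dualizing the inclusion $\widetilde K\subset\mathcal K$ gives
$$0\to\mathcal K^\vee\to\widetilde K^\vee\to\mathcal Q\to0,$$
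where $\mathcal Q$ is supported on the exceptional curves and $c_1(\mathcal Q)=D+D^*$. Both bundles have $H^0=K^\vee$ and $H^1=0$. Hence $\chi(\mathcal Q)=0$, and $\chi(\mathcal Q(-D))=(D,D+D^*)$.

Both bundles still have $H^1=0$ after twisting by the globally generated sheaf $\mathcal O(-D)$. Furthermore,
$$H^0(\widetilde K^\vee(-D))=\operatorname{Hom}_R(K,\mathfrak a).$$
The subspace $H^0(\mathcal K^\vee(-D))$ is the image of $\operatorname{Hom}_R(F,\mathfrak a)$, since $F^\vee\otimes\mathcal O(-D)\to\mathcal K^\vee(-D)$ is onto with kernel $\mathcal O$. Therefore
$$\ell\big(\operatorname{Ext}^1_R(\mathfrak a,\mathfrak a)\big)=2n+(D,D^*). \tag{3.1}$$

Note also that $H^0(\mathcal K^\vee(-D))$ contains $\mathfrak aK^\vee$, which consists of the maps $K\to\mathfrak a$ that factor through a free module. Let $\mathfrak c$ be the ideal of all $a\in R$ such that $a\cdot\mathrm{id}_K$ factors through a free module. It follows that $\mathfrak c$ annihilates $\operatorname{Ext}^1_R(\mathfrak a,\mathfrak a)$. It also annihilates $\operatorname{Ext}^2_R(\mathfrak a,\mathfrak a)=\operatorname{Ext}^1_R(K,\mathfrak a)$. Differentiating a matrix factorization of $K$ shows that $\mathfrak c$ contains the Jacobian ideal of $g$.

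*Step 2: the formula.* Since $\operatorname{Hom}_R(\mathfrak a,\mathfrak a)=\operatorname{Hom}_R(\mathfrak a,R)=R$, there are exact sequences
$$0\to\operatorname{Hom}_R(\mathfrak a,A)\to\operatorname{Ext}^1_R(\mathfrak a,\mathfrak a)\xrightarrow{\iota}\operatorname{Ext}^1_R(\mathfrak a,R)\to\operatorname{Ext}^1_R(\mathfrak a,A)\to\operatorname{Ext}^2_R(\mathfrak a,\mathfrak a), \tag{3.2}$$
$$0\to\operatorname{Hom}_R(\mathfrak a,A)\to\operatorname{Hom}_S(I,A)\xrightarrow{\mathrm{ev}}A\xrightarrow{\partial}\operatorname{Ext}^1_R(\mathfrak a,A). \tag{3.3}$$
Here $\mathrm{ev}(\varphi)=\varphi(g)$, and (3.3) comes from $0\to(g)/gI\to I/gI\to\mathfrak a\to0$. Put
$$\rho=\ell(\operatorname{im}\iota),\qquad \tau=\ell(\operatorname{coker}\mathrm{ev}).$$
The formula follows from (3.1)–(3.3).

The module $\operatorname{Ext}^1_R(\mathfrak a,R)$ is the canonical module $\omega_A$, and $\operatorname{im}\iota$ is killed by $\mathfrak c$. So $\rho\le\ell(R/\mathfrak c)\le\mu$. The partial derivatives define elements of $\operatorname{Hom}_S(I,A)$, so $\operatorname{im}(\mathrm{ev})$ contains the Jacobian ideal. Hence $\tau\le\mu$.

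*Step 3: type $A_{r-1}$.* The nonfree summands of $K$ are ideals $(x,z^i)$, whose trace ideals are $(x,y,z^i,z^{r-i})$. So $\mathfrak c\supset(x,y,z^{\lfloor r/2\rfloor})$. Consequently $\rho\le\lfloor r/2\rfloor$, and $\operatorname{im}\iota\subset\omega_A$ is the dual of the quotient $\Bbbk[z]/(z^\rho)$ of $A$.

Give $x,y,z$ the degrees $(1,0),(-1,r),(0,1)$. The finite length modules in (3.2) and (3.3) are graded, and $\partial$ has degree $(0,-r)$. The element $z^{r-\rho}$ lies in $\mathfrak c$. So $\partial(z^{r-\rho})$ maps to zero in $\operatorname{Ext}^2_R(\mathfrak a,\mathfrak a)$, and it comes from an element of $\omega_A$ of degree $(0,-\rho)$.

Since $\deg g-\deg(xyz)=(0,-1)$, this graded piece of $\omega_A$ is dual to $A_{(0,\rho-1)}$. It is zero if $\rho=0$. Otherwise it is spanned by the functional dual to $z^{\rho-1}$, which lies in $\operatorname{im}\iota$. Thus $\partial(z^{r-\rho})=0$. So $\operatorname{im}(\mathrm{ev})$ contains $x$, $y$ and $z^{r-\rho}$, and $\tau\le r-\rho$. ∎

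### 3.2. Deep cycles

We write $D\ge D'$ if all coefficients of $D-D'$ are nonnegative. If $D\geq D'$ and both are dominant, possibly with rational coefficients, then
$$(D,D^*)\ge(D',D^*)\ge(D',D'^*). \tag{3.4}$$

**Lemma 3.2.** *If $D$ is deep, then $\varepsilon(I_D)$ satisfies the following bounds.*

| type | $A_{r-1}$ | $D_m$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $\varepsilon(I_D)\geq$ | $2r+2$ | $2m+\frac4{m-2}$ | $12$ | $13$ | $14$ |

*Proof.* In types D and E, put $a=v_c/(\omega_c,\omega_c)$. The cycle $D-a\omega_c$ has coefficient zero at $E_c$, and it pairs nonnegatively with all other $E_i$. Inverse Cartan matrices have nonnegative entries, so $D\ge a\omega_c$. Since $\omega_c^*=\omega_c$, (3.4) gives
$$(D,D^*)\ge h^2/(\omega_c,\omega_c).$$
The values of $(\omega_c,\omega_c)$ for $D_m,E_6,E_7,E_8$ are $m-2,6,12,30$. Subtracting $2\mu$ gives the stated bounds.

In type $A_{r-1}$, put $v_0=v_r=0$. Dominance means that the sequence $(v_j)$ is concave. After interchanging $x$ and $y$ if necessary, we have $v_s\ge r$ for some $s\le r/2$. We claim that
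$$v_j\ge rj/s\quad(0\le j\le s),\qquad v_{r-j}\ge\min(2j,\,j+s)\quad(0\le j\le r-s).$$

The first inequality is concavity. Suppose that the second fails for some $j$. The integers $\delta_i=v_{r-i}-v_{r-i+1}$ are nonincreasing, and the first $j$ of them have sum less than $2j$. So $\delta_i\le1$ for $i\ge j$. Then $v_s\le v_{r-j}+(r-s-j)<r$, a contradiction.

The right-hand sides define a dominant rational cycle $D'\le D$. Its successive differences $a_1,\dots,a_r$ are $r/s$ repeated $s$ times, then $-1$ repeated $r-2s$ times, then $-2$ repeated $s$ times. Hence
$$(D',D'^*)=-\sum_i a_ia_{r+1-i}=3r+2s .$$
Proposition 3.1 and (3.4) give $\varepsilon(I_D)\ge2r+2s\ge 2r+2$. ∎

### 3.3. The classification

**Theorem 3.3.** *Let $I$ be linked to a Du Val ideal, and suppose that $I$ is not licci. Then either $\varepsilon(I)\ge10$, or $I$ is linked to $I_6$, $I_8$ or $I_9$, up to an automorphism of $S$. For each $e$, the ideals $I$ with $\varepsilon(I)=e$ form finitely many classes under linkage and automorphisms.*

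*Proof.* By Theorem 2.4 and Lemma 2.1, we may assume $I=I_D$ with $D$ deep. Suppose $\varepsilon(I)\le9$. By Lemma 3.2, the type is $A_1$ or $A_2$.

In type $A_1$, we have $D=vE_1$ with $v\ge2$, and $\varepsilon\ge2v^2-2$. So $v=2$ and $I=\mathfrak m^2$.

In type $A_2$, we may assume $v_1\ge3$ and $v_1/2\le v_2\le v_1$. Then
$$\varepsilon+3\ \ge\ (D,D^*)=4v_1v_2-v_1^2-v_2^2 .$$
The right-hand side is $11$ at $(v_1,v_2)=(3,2)$ and $12$ at $(4,2)$. It is at least $18$ in all other cases. The two exceptional ideals are generated by $g$ and the monomials of weight at least $3$, respectively $4$, for the weights $(1,2,1)$. They are $I_8$ and $I_9$.

For fixed $e$, Lemma 3.2 leaves finitely many types. In each type, $(D,D^*)\le e+2\mu$. This leaves finitely many dominant $D$, since $(\omega_i,\omega_j)>0$ for all $i,j$. ∎

Together with Lemma 2.1, this proves Theorem 1.3.

Now suppose that all local ideals of $Z\subset X$ are linked to Du Val ideals, and that $0<\varepsilon(Z)\le9$. Then exactly one of them is not licci, and the others contribute smooth factors. So $\varepsilon(Z)$ determines the singularity type at $[Z]$.

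## 4. At most twelve points

### 4.1. Ideals of small colength

**Lemma 4.1.** *If $I\not\subset\mathfrak m^3$ and $\ell(S/I)\le12$, then $I$ is Du Val.*

*Proof.* We may assume $I\subset\mathfrak m^2$. Suppose that an element of $I$ has quadratic part of rank at least 2. In suitable coordinates it is $xy+P(z)$. Adding a high power of $z$ if necessary, we get an equation of type A in $I$.

Otherwise the quadratic parts of the elements of $I$ are the multiples of one square. In suitable coordinates, $I$ contains an element $g=z^2+G(x,y)$ with $G\in\mathfrak m^3$. Let $V$ be the span of the cubic part of $G$ and of the forms $f_3(x,y,0)$, where $f_3$ runs over the cubic parts of elements of $I\cap\mathfrak m^3$.

If $V$ contains a nonzero form that is not a cube, then $g+f$ has type D for a general $f\in I\cap\mathfrak m^3$.

If not, we may assume $V\subset\langle y^3\rangle$. Then
$$I\subset(z^2,y^3)+z\,\mathfrak m^2+\mathfrak m^4 .$$
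The right-hand side has colength 12, so equality holds. Hence $z^2+y^3+x^4\in I$. ∎

For the remaining ideals, we use a filtered version of the usual character computation for graded tangent spaces; compare [RS23].

**Lemma 4.2.** *Let $I$ have colength $n$, and let $(H_j)$ be the Hilbert function of $\operatorname{gr}_{\mathfrak m}(S/I)$. Then*
$$\varepsilon(I)\ge\sum_{j\in\mathbb Z}(H_j-H_{j-1})^2-2n .$$

*Proof.* Put $A=S/I$. The minimal graded resolution of $\operatorname{gr}A$ lifts to a filtered free resolution $F_\bullet$ of $A$ [RSh10]. The complex $\operatorname{Hom}(F_\bullet,A)$ is then filtered, with associated graded complex $\operatorname{Hom}(\operatorname{gr}F_\bullet,\operatorname{gr}A)$. Let $C^\bullet$ be its subcomplex of filtration degree at least $-1$.

We have $C^0=A$, and the first differential is zero. So $H^0(C)=A$ and $H^1(C)\subset\operatorname{Hom}_S(I,A)$. By duality, $\operatorname{Ext}^3(\operatorname{gr}A,\operatorname{gr}A)$ lies in degrees at most $-3$. So $H^3(C)=0$. It follows that
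$$\ell(\operatorname{Hom}_S(I,A))\ge n-\chi(C).$$

Put $H(t)=\sum H_jt^j$. Then $\chi(C)$ is the sum of the coefficients in degrees at least $-1$ of $H(t)H(t^{-1})(1-t^{-1})^3$. This sum telescopes to the coefficient of $t^{-1}$ in
$$H(t)H(t^{-1})(1-t^{-1})^2=-t^{-1}\cdot(1-t)H(t)\cdot(1-t^{-1})H(t^{-1}).$$
That coefficient is $-\sum(H_j-H_{j-1})^2$. ∎

**Theorem 4.3.** *Let $[Z]\in\operatorname{Hilb}^n(X)$ with $n\le12$ and $\varepsilon(Z)\le9$. Then either $\varepsilon(Z)=0$ and $[Z]$ is a smooth point, or $\varepsilon(Z)=e\in\{6,8,9\}$ and $[Z]$ has the singularity type of $I_e$.*

*Proof.* A local ideal of $Z$ contained in $\mathfrak m^3$ has Hilbert function
$$(1,3,6),\quad(1,3,6,1),\quad(1,3,6,2)\quad\text{or}\quad(1,3,6,1,1).$$
Lemma 4.2 bounds its extra dimension below by $30$, $18$, $10$ or $16$, respectively. All other local ideals are Du Val by Lemma 4.1. The result follows from Theorem 3.3 and the additivity of $\varepsilon$. ∎

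### 4.2. Parity

We use the following theorem of Ramkumar and Sammartano [RS23]. Suppose that $I$ is homogeneous for a grading by a torsion-free abelian group, in which $\deg(xyz)$ is not divisible by 2. Then $\varepsilon(I)$ is even. This applies in particular to monomial ideals and to standard homogeneous ideals.

**Theorem 4.4.** *If $n\le11$, then $\varepsilon(Z)$ is even for every $[Z]\in\operatorname{Hilb}^n(X)$.*

*Proof.* Let $I$ have colength at most 11. If $I\subset\mathfrak m^3$, then $\mathfrak m^4\subset I$, so $I$ is homogeneous.

Otherwise $I$ is Du Val. By Theorem 2.4, we may assume that $I=I_D$ with $D$ deep. This replacement does not increase the colength.

The weights of $x,y,z$ have sum $h+1$. So we are done unless $h$ is odd, that is, unless the type is $A_{r-1}$ with $r$ odd. In that case, if $\max v_i=r$, then $I_D$ contains $z^r$ and $xy$, and it is a monomial ideal. If instead $v_s\ge r+1$ for some $s$, the Cauchy–Schwarz inequality gives
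$$(D,D)\ge\frac{v_s^2}{(\omega_s,\omega_s)}=\frac{r\,v_s^2}{s(r-s)}\ge\frac{4r(r+1)}{r-1}\ge24 .$$
Then $I_D$ has colength at least 12, a contradiction. ∎

## 5. Local equations in type A

### 5.1. The matrix model

Suppose $g=xy-z^r\in I$. Let $D=\sum v_iE_i$ be the cycle constructed in Proposition 2.2, and assume $D\ne0$. Put
$$w_i=(D,E_i),\qquad k=v_{r-1},\qquad N=\sum_i iw_i=rk .$$
Let $\Xi_0\in\operatorname{Mat}_N$ be nilpotent, with $w_i$ Jordan blocks of size $i$ for $0<i<r$.

**Theorem 5.1.** *The functor $\operatorname{Def}(I)$ is smoothly equivalent to the germ of $\mathcal X_{r,k}$ at $(\Xi_0,z^r)$.*

*Proof.* Let $B$ denote an Artin local $\Bbbk$-algebra, and let $P\in B[z]$ be a monic lift of $z^r$. Put $R_P=B[[x,y,z]]/(xy-P)$. Fix a sequence (2.1), with $t$ large.

Let $\mathscr M(B)$ be the set of isomorphism classes of pairs $(P,M_B)$, where $M_B$ is a $B$-flat deformation of $M$ over $R_P$ whose determinant on $U$ is trivial. Two pro-representable functors that are smooth over the same functor are smoothly equivalent [Stacks, Tag 06T5]. We will compare both germs with $\mathscr M$.

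*Step 1: deforming the surface.* Let $\mathscr H$ be the functor of pairs $(P,I_B)$ with $xy-P\in I_B$. Choose a finite-dimensional subspace $W\subset S$ that contains $1,z,\dots,z^{r-1}$ and surjects onto $S/I$. The functor $\mathscr H_W$ of pairs $(w,I_B)$, with $w\in W\otimes\mathfrak m_B$ and $g+w\in I_B$, is smooth over $\operatorname{Def}(I)$.

The family $xy-P$ is versal. So, after a formal change of coordinates, the family $g+w$ is pulled back from it. The classifying map can be chosen to be the identity on the subfamily $xy-P$, and it is then smooth. Hence $\mathscr H_W$ is also smooth over $\mathscr H$. Thus $\mathscr H$ and $\operatorname{Def}(I)$ are smoothly equivalent.

*Step 2: from ideals to modules.* Put $\mathfrak a_B=I_B/(xy-P)$. The module $\operatorname{Ext}^1_{R_P}(\mathfrak a_B,R_P)$ is finite free over $B$ and compatible with base change. Let $\mathscr B$ parametrize an element of $\mathscr H$ together with a lift of the extension class of (2.1). Then $\mathscr B$ is pro-representable and smooth over $\mathscr H$.

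Taking the middle term of the extension defines a map $\mathscr B\to\mathscr M$. We show that it is smooth. Let $B'\to B$ be surjective, and suppose that $(P,M_B)$ lifts to $(P',M')\in\mathscr M(B')$. Lift $s:R_P^t\to M_B$ to $s':R_{P'}^t\to M'$. Its cokernel $\mathfrak a'$ is flat.

The trivialization of $\det M_B$ on $U$ lifts to $\det M'$, because $H^0(U,\mathcal O)=R_{P'}$ over $B'$ and units lift. Wedging with $s'_1\wedge\dots\wedge s'_t$ then defines a map $\mathfrak a'\to R_{P'}$ that lifts the inclusion $\mathfrak a_B\subset R_P$. This map is injective with flat cokernel. So we have the required element of $\mathscr B(B')$.

*Step 3: from matrices to modules.* Suppose $P(\Xi)=0$, and write $P\cdot\mathrm{id}=\Phi\Psi$ with $\Phi=z-\Xi$. The matrix
$$\begin{pmatrix}x&\Phi\\ \Psi&y\end{pmatrix} \tag{5.1}$$
is part of a matrix factorization of $xy-P$. Let $M(\Xi)$ be its cokernel. The passage from $(\Phi,\Psi)$ to (5.1) is Knörrer's functor [Knö87]. By (F3), we have $M\cong M(\Xi_0)\oplus R^b$ for some $b$, after interchanging $x$ and $y$ in (5.1) if necessary.

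Ignore the determinant conditions for the moment. We claim that $(P,\Xi)\mapsto(P,M(\Xi)\oplus R_P^b)$ is smooth.

First, every deformation of the factorization $(\Phi,\Psi)$ comes from a deformation of $\Xi$: take the action of $z$ on the cokernel of the deformed $\Phi$, which is free over the base. Next, flat deformations of $M$ are cokernels of deformations of its matrix factorization. Finally, relative to the space of polynomials $P$, the deformations of a factorization are controlled by its $\mathbb Z/2$-graded endomorphism complex. The odd cohomology is the tangent space, and the even cohomology is an obstruction space. Knörrer's functor is compatible with these, and it induces isomorphisms on both by Knörrer periodicity. The claim follows.

*Step 4: the determinant.* It remains to show that $\det M(\Xi)$ is trivial on $U$ exactly when $\det\Phi=P^k$.

Cover $U$ by $\{x\ne0\}$ and $\{y\ne0\}$. The last $N$ generators of $M(\Xi)$ form a basis on the first set, and the first $N$ form a basis on the second. By (5.1), the transition determinant is $\pm\det\Phi/y^N$. The function $P^k/y^N=x^ky^{k-N}$ is a coboundary. So $\det M(\Xi)$ is represented by the cocycle $\det\Phi/P^k$. This proves one implication.

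For the converse, we argue by induction over small extensions $B'\to B$ with kernel $J$. If $\det\Phi=P^k$ over $B$, then over $B'$ we have
$$\det\Phi/P^k=1+\eta,\qquad \eta\in J\otimes z^{-1}\Bbbk[z^{-1}].$$
Global units lift, so $J\otimes H^1(U,\mathcal O)$ injects into the Picard group of $U$ over $B'$. The negative powers of $z$ are linearly independent in $H^1(U,\mathcal O)=R_{xy}/(R_x+R_y)$. Hence triviality of the determinant forces $\eta=0$.

Thus the germ of $\mathcal X_{r,k}$ is smooth over $\mathscr M$, and the theorem follows. ∎

For example, $I_6$ gives $\mathcal X_{2,2}$ at $0$. The ideal $I_8$ gives $\mathcal X_{3,2}$ at a nilpotent matrix of rank one, and $I_9$ gives $\mathcal X_{3,2}$ at $0$. So Hu's seven-point singularity and the counterexample to the parity conjecture occur on one scheme of $6\times6$ matrices.

### 5.2. Local properties

**Corollary 5.2.** *Suppose that each local ideal of $Z$ is licci, or is linked to an ideal containing an element with quadratic part of rank at least 2. Then $\operatorname{Hilb}^n(X)$ is normal and Gorenstein at $[Z]$, and has rational singularities there.*

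*Proof.* By Lemma 2.1, the first paragraph of the proof of Lemma 4.1, and Theorem 5.1, it suffices to treat $\mathcal X=\mathcal X_{r,k}$ along the fiber $\mathcal X_0$ over $P=z^r$.

The scheme $\mathcal X_0$, defined by $\Xi^r=0$ and $\det(z-\Xi)=z^{rk}$, is reduced [Wey02, MWY19]. So it is the closure of the nilpotent orbit of type $(r^k)$. It is normal [KP79], and Gorenstein with rational singularities [Hin91].

We prove that $\mathcal X$ is flat over the space $\mathbb A^r$ of polynomials $P$, by an argument of Kostant [Kos63]. Both coordinate rings are positively graded. So homogeneous lifts of a basis of $\mathcal O(\mathcal X_0)$ generate $\mathcal O(\mathcal X)$ as a module over $\mathcal O(\mathbb A^r)$.

Let $C_P$ be the companion matrix of $P$. Any finite set of these lifts is linearly independent on the orbit of $C_{z^r}^{\oplus k}$, which is dense in $\mathcal X_0$. It is therefore linearly independent on the orbit of $C_P^{\oplus k}$ for general $P$. Hence the lifts form a basis over $\mathcal O(\mathbb A^r)$.

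Normality and the Gorenstein property now pass from $\mathcal X_0$ to $\mathcal X$ by flatness. Rationality does so by [Elk78]. ∎

### 5.3. Singularities of extra dimension 12

Question 4.33 of [Hu25] asks whether four given monomial ideals of extra dimension 12 have the same singularity type. Up to a permutation of the variables, the ones of colength 8 and 12 are
$$J_1=(x,y,z^2)^2,\qquad J_2=(x,z)^4+(xy,\,y^2,\,yz^2).$$

**Proposition 5.3.** *The ideals $J_1$ and $J_2$ have different singularity types.*

*Proof.* Both ideals contain $xy-z^4$. They equal $I_D$ for $(v_1,v_2,v_3)=(2,4,2)$ and $(4,4,2)$, respectively: one inclusion is clear, and the colengths agree by (F1). By Theorem 5.1, they give $\mathcal X_{4,2}$ at matrices $\Xi_0$ with $\Xi_0^2=0$, of ranks $j=4$ and $j=2$.

In a minimal presentation of a complete local ring, the dimension of the space of quadratic initial forms of the relations is an invariant of smooth equivalence. We estimate this dimension in both cases.

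Write $\Xi=\Xi_0+\delta$ in blocks of sizes $j,\,8-2j,\,j$, where $\Xi_0$ is the identity in block $(1,3)$ and zero elsewhere. Write $P=z^4+p_1z^3+\dots+p_4$. The coefficient of $z^{8-i}$ in $\det(z-\Xi)$ has order at least $\lceil i/2\rceil$ in $\delta$.

The first four coefficients of the equation $\det(z-\Xi)=P^2$ express each $p_i$ as a function of $\delta$, of order at least $\lceil i/2\rceil$. The remaining four give equations of order at least 3. The entries of $P(\Xi)$ have no linear terms.

Put $c=\delta_{31}$ and $a=\delta_{11}+\delta_{33}$, and replace each $p_i$ by its part of degree $\lceil i/2\rceil$. The nonzero blocks of the quadratic part of $P(\Xi)$ are as follows.

| blocks | quadratic part |
|---|---|
| $(1,1)$ and $(3,3)$ | $c^2+p_2c+p_4$ |
| $(2,2)$ | $p_4$ |
| $(1,2)$ | $(c+p_2)\delta_{32}$ |
| $(2,3)$ | $\delta_{21}(c+p_2)$ |
| $(1,3)$ | $ca+ac+\delta_{32}\delta_{21}+p_1c+p_2a+p_3$ |

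For $j=2$, these span at most $4+1+8+8+4=25$ quadrics.

For $j=4$, the middle block is absent. Restrict to $\operatorname{tr}a=\operatorname{tr}c=0$, where $p_1=p_2=0$. The traceless parts of $c^2$ and of $ca+ac$ each give 15 independent quadrics, by irreducibility of the adjoint representation of $\mathrm{SL}_4$. The two families have different degrees in $a$. So there are at least 30 independent quadrics. ∎
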